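\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kato}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Max}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform Dispersive Estimates and the Kato Class]{Uniform Schr\"odinger Dispersive Estimates and the Limits of the Global Kato Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove dispersive estimates for $H=-\Delta+V$ in $\R^3$ whose constants depend only on scale-invariant quantities. For $V\ge0$ the constant is controlled by $\|V\|_{L^{3/2,1}}$ alone, and for real $V$ by this norm and one bound at zero energy. The main tool is a Wiener inversion theorem that controls the norm of the inverse and uses no compactness, so that it also applies to potentials that do not decay. In the opposite direction, we construct smooth potentials of global Kato norm less than $4\pi+\eps$, with no eigenvalues and no resonances, for which all global dispersive and Strichartz estimates fail.
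\end{abstract}

\maketitle

\section{Introduction}

A dispersive estimate bounds the amplitude of a solution of the Schr\"odinger equation by the $L^1$ norm of its initial data. For the free equation in $\R^3$ it reads
\[
\|e^{it\Delta}f\|_\infty\le(4\pi|t|)^{-3/2}\|f\|_1 .
\]
For $H=-\Delta+V$, the best constant in such a bound does not change when $V$ is translated or replaced by $r^2V(rx)$. One would like the hypotheses on $V$, and the constant itself, to have the same invariance. The natural measure of size is the global Kato norm
\[
\|V\|_\Kato=\sup_{x\in\R^3}\int_{\R^3}\frac{|V(y)|}{|x-y|}\,dy .
\]
We write $\Kato$ for the space where it is finite, and $\Kato_0$ for the closure in $\Kato$ of the bounded functions of compact support. The Lorentz space $L^{3/2,1}$ is contained in $\Kato_0$.

Rodnianski and Schlag~\cite{RS} obtained the estimate by summing the Born series when $\|V\|_\Kato<4\pi$. Beceanu and Goldberg~\cite{BG} obtained it on the continuous spectrum for $V\in\Kato_0$ of any size, provided that $H$ has no eigenvalues or resonances in $[0,\infty)$. Their proof uses compactness, and the resulting constant depends on the individual potential. This leaves three questions.
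\begin{itemize}
\item Can the constant for a large potential be bounded in terms of a critical norm?
\item Is uniform invertibility of the Fourier transform enough for the underlying Wiener theorem, without the assumptions of locality and continuity? This is the ``ideal'' theorem suggested in~\cite{BG}.
\item Can $\Kato_0$ be replaced by $\Kato$?
\end{itemize}
We answer the first affirmatively for $L^{3/2,1}$, the second affirmatively on a class much larger than $\Kato_0$, and the third negatively.

For $\operatorname{Im}\zeta\ge0$ let $R(\zeta)$ be the free resolvent at energy $\zeta^2$, with kernel $e^{i\zeta|x-y|}/(4\pi|x-y|)$. For real $\lambda$ put
\[
A_V(\lambda)=\big\|(I+VR(\lambda))^{-1}\big\|_{L^1\to L^1},
\]
with $A_V(\lambda)=\infty$ if there is no inverse. As in~\cite{BG}, a resonance is a solution $\psi\notin L^2$ of $\psi+R(\lambda)V\psi=0$ with $\la x\ra^{-s}\psi\in L^2$ for every $s>\frac12$.

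Call a set $E$ \emph{$\delta$-thin at $x$} if $|E\cap B(x,r)|\le\delta r^3$ for every $r>0$, and define
\[
\omega_V(\delta)=\sup\Big\{\int_E\frac{|V(y)|}{|x-y|}\,dy:\ x\in\R^3,\ E\text{ is $\delta$-thin at }x\Big\}.
\]
This modulus is invariant under translation and scaling. Let $\Kato_u$ consist of those $V\in\Kato$ with $\omega_V(\delta)\to0$ as $\delta\to0$. It is a closed subspace of $\Kato$. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{eq:lorentz}
\|V\|_\Kato\les\|V\|_{L^{3/2,1}},\qquad \omega_V(\delta)\les\delta^{1/3}\|V\|_{L^{3/2,1}},
\end{equation}
so $\Kato_0\subset\Kato_u$. Elements of $\Kato_u$ need not decay at infinity, and they may have strong features at infinitely many scales (see Remark~\ref{rem:array}).

To define $H$ as a form sum we assume that the negative part of $V$ satisfies the local Kato condition
\begin{equation}\label{eq:local}
\lim_{r\to0}\sup_x\int_{|x-y|<r}\frac{V_-(y)}{|x-y|}\,dy=0,
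\end{equation}
which is automatic in $\Kato_0$. Let $P_+$ be the spectral projection of $H$ onto $(0,\infty)$.

\begin{theorem}\label{thm:main}
Let $V\in\Kato_u$ be real and satisfy~\eqref{eq:local}, and suppose that $A_V(\lambda)\le A$ for all $\lambda\in\R$. Then the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous, and
\begin{equation}\label{eq:disp}
\|e^{-itH}P_+f\|_\infty\le C|t|^{-3/2}\|f\|_1 .
\end{equation}
The constant depends only on $A$ and on upper bounds for $\|V\|_\Kato$ and $\omega_V$.
\end{theorem}

For $V\in\Kato_0$, the bound on $A_V$ follows from the spectral assumption of~\cite{BG}. In the Lorentz space it can be reduced, uniformly in $V$, to a bound at zero energy.

\begin{theorem}\label{thm:lorentz}
For all $N$ and $A_0$ there is a constant $C(N,A_0)$ with which~\eqref{eq:disp} holds for every real $V$ such that $\|V\|_{L^{3/2,1}}\le N$ and $A_V(0)\le A_0$. In particular, for $V\ge0$ with $\|V\|_{L^{3/2,1}}\le N$,
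\[
\|e^{-itH}f\|_\infty\le C(N)\,|t|^{-3/2}\|f\|_1 .
\]
\end{theorem}

The Kato norm behaves differently. As soon as it exceeds $4\pi$, the absence of eigenvalues and resonances no longer guarantees decay at any polynomial rate.

\begin{theorem}\label{thm:counter}
For every $\eps>0$ there is a real $V\in C^\infty(\R^3)$ with
\[
\|V\|_\Kato<4\pi+\eps,\qquad |V(x)|\les\la x\ra^{-2+\eps},
\]
and the following properties.
\begin{enumerate}
\item[(i)] $H\ge\delta(-\Delta)$ for some $\delta>0$, and $A_V(0)<\infty$. The spectrum of $H$ is purely absolutely continuous, and there are no resonances in $[0,\infty)$.
\item[(ii)] For all $p>2$ and $\alpha>0$,
\[
\limsup_{t\to\infty}\,t^\alpha\|e^{-itH}\|_{L^{p'}\to L^p}=\infty .
\]
No estimate $\|e^{-itH}f\|_{L^q(\R;L^p)}\les\|f\|_2$ holds with $q<\infty$ and $p\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The potential in Theorem~\ref{thm:counter} is built from pieces in $C_c^\infty$. These pieces show that Theorem~\ref{thm:lorentz} is false for every $N>4\pi$, and a suitable $A_0$, if the Lorentz norm is replaced by the Kato norm.

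Some questions remain open. The example changes sign and has $\sup_\lambda A_V(\lambda)=\infty$. We do not know whether Theorem~\ref{thm:main} extends to all of $\Kato$, or whether every nonnegative $V\in\Kato$ satisfies~\eqref{eq:disp}. The constant in Theorem~\ref{thm:main} is effective, but the one in Theorem~\ref{thm:lorentz} is not.
\end{remark}

Estimates of the form~\eqref{eq:disp} begin with Journ\'e, Soffer and Sogge~\cite{JSS}. The assumptions on $V$ were weakened in~\cite{Ya,GS1,Go1} before the critical scaling was reached for large potentials in~\cite{BG}. The method of~\cite{BG} has since been applied to measures~\cite{Go2}, threshold states~\cite{Be} and higher order operators~\cite{EGG}. For a fixed real $V\in L^{3/2,1}$ with $A_V(0)<\infty$, the estimate~\eqref{eq:disp} follows from~\cite{BG} together with~\cite{IJ,GS2}; see~\cite{Be}. What is new in Theorem~\ref{thm:lorentz} is the uniformity. The closest quantitative result we know is that of Beceanu and Schlag~\cite{BS}, who bound the wave operators in terms of $\sup_\lambda A_V(\lambda)$ and a weighted norm of $V$ that is not scale-invariant. On the negative side, Strichartz estimates are known to fail for some homogeneous potentials that decay more slowly than $|x|^{-2}$~\cite{GVV}. Those potentials have infinite Kato norm.

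Norm control of inverses fails already in the scalar Wiener algebra~\cite{Ni}, so the proof of Theorem~\ref{thm:main} has to use the geometry of the wave equation. We show that a wave whose period is short compared with a given ball is controlled by its source on all but a thin part of that ball. The contribution of larger scales is handled by a Gronwall inequality in the scale. It resembles the Volterra-type argument of~\cite{EGS}, with scale in place of direction. This reduces the inversion to a narrow band of frequencies, where one can freeze the frequency as in the classical proof of Wiener's lemma.

The counterexample puts its Kato mass on thin sets. A weak potential along a long segment, modulated with a period of half a wavelength, guides waves of that wavelength. Because it changes sign, it does not bind at zero energy. We trap the guided wave by a small correction to the potential, computed from the desired solution as in the examples of von Neumann--Wigner and Ionescu--Jerison~\cite{IJ}.

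Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to a resolvent estimate, and Section~\ref{sec:wiener} proves that estimate. Theorems~\ref{thm:lorentz} and~\ref{thm:counter} are proved in Sections~\ref{sec:lorentz} and~\ref{sec:counter}.

\section{Reduction to Resolvent Estimates}\label{sec:red}

We use the bilinear pairing $\la f,g\ra=\int fg$. The operator $VR(\zeta)$ on $L^1$ and its transpose $R(\zeta)V$ on $L^\infty$ have norm at most $\|V\|_\Kato/4\pi$. In particular $A_V(\lambda)$ is also the norm of $(I+R(\lambda)V)^{-1}$ on $L^\infty$. In this section and the next, $M\ge1$ is an upper bound for $\|V\|_\Kato$, and $\omega$ is a nondecreasing upper bound for $\omega_V$ with $\omega(0+)=0$.

\begin{theorem}\label{thm:goal}
Let $V\in\Kato_u$ be complex-valued, with $A_V(\lambda)\le A$ for all $\lambda\in\R$. There are $C,\theta>0$, depending only on $A$, $M$ and $\omega$, such that the following hold.
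\begin{enumerate}
\item[(a)] For each $f\in L^1(\R^3)$ there is $S_f\in L^1(\R\times\R^3)$ with $\|S_f\|_1\le C\|f\|_1$ and
\[
f_\lambda:=(I+VR(\lambda))^{-1}f=f+\int_\R e^{i\lambda\rho}S_f(\rho,\cdot)\,d\rho\qquad(\lambda\in\R).
\]
\item[(b)] $\|u\|_\infty\le C\|u+R(\zeta)Vu\|_\infty$ for all $u\in L^\infty$ and $0\le\operatorname{Im}\zeta\le\theta|\operatorname{Re}\zeta|$.
\end{enumerate}
\end{theorem}

Part (a) says that $I+VR(\lambda)$ is invertible in the Wiener algebra of~\cite{BG}. It implies in turn that $A_V(\lambda)\le1+C$. So on $\Kato_u$ uniform invertibility is both necessary and sufficient for inversion in that algebra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow the reduction in~\cite{BG}, taking some care over the boundary values because no compactness is available.

Let $f$ be bounded with compact support, and let $0<\operatorname{Im}\zeta\le\theta|\operatorname{Re}\zeta|$. The resolvent of $H$ maps $L^2$ to $L^\infty$, by~\eqref{eq:local} and the heat kernel bounds in~\cite{Si}. Hence $u_\zeta=(H-\zeta^2)^{-1}f$ is bounded, and
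\[
u_\zeta+R(\zeta)Vu_\zeta=R(\zeta)f .
\]
By (b), $\|u_\zeta\|_\infty\le C\|R(\zeta)f\|_\infty$. Apply this with $f$ replaced by $V\psi$, where $\psi$ and $V\psi$ are bounded with compact support. It gives $\|(H-\zeta^2)^{-1}V\psi\|_\infty\le CM\|\psi\|_\infty$. Since the resolvent is symmetric for our pairing, it follows that $\|Vu_\zeta\|_1\le CM\|f\|_1$.

Now let $\zeta\to\lambda\in\R\setminus\{0\}$. For each $x$ the functions $e^{i\zeta|x-\cdot|}V/|x-\cdot|$ converge in $L^1$. So every weak-$*$ limit $u_\lambda$ of $u_\zeta$ solves $u_\lambda+R(\lambda)Vu_\lambda=R(\lambda)f$, and this equation has only one bounded solution. Moreover $Vu_\lambda\in L^1$. Therefore
\[
f_\lambda=f-Vu_\lambda,\qquad u_\lambda=R(\lambda)f_\lambda .
\]
These bounds show that the spectrum in $(0,\infty)$ is absolutely continuous.

Let $g$ be a second bounded function of compact support, and put
\[
b(\lambda)=\la R(\lambda)f_\lambda,g\ra=\la f,R(\lambda)g_\lambda\ra .
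\]
The function $b$ is bounded. If $\chi$ is an even smooth cutoff equal to $1$ near $0$, Stone's formula gives
\begin{equation}\label{eq:stone}
\la e^{-itH}P_+f,g\ra=\lim_{n\to\infty}\frac1{\pi i}\int_\R e^{-it\lambda^2}\chi(\lambda/n)\,\lambda\, b(\lambda)\,d\lambda .
\end{equation}
Substituting $f=f_\lambda+VR(\lambda)f_\lambda$ and $g=g_\mu+VR(\mu)g_\mu$, we find
\[
b(\lambda)-b(\mu)=\la(R(\lambda)-R(\mu))f_\lambda,g_\mu\ra .
\]
All the integrals converge absolutely, because $R(0)|f_\lambda|$ and $R(0)|g_\mu|$ are bounded. Hence $b$ is Lipschitz and
\[
b'(\lambda)=\frac i{4\pi}\iint e^{i\lambda|x-y|}f_\lambda(x)g_\lambda(y)\,dx\,dy .
\]
By (a), $b'$ is the Fourier transform of a measure of total variation at most $(1+C)^2\|f\|_1\|g\|_1$.

Integrate by parts in~\eqref{eq:stone}, gaining a factor $1/t$. The term in which the derivative falls on $\chi(\lambda/n)$ tends to zero, by a second integration by parts. In the other term use
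\[
\Big|\int e^{-it\lambda^2+i\lambda\rho}\chi(\lambda/n)\,d\lambda\Big|\les|t|^{-1/2},
\]
which holds uniformly in $\rho$ and $n$. This proves~\eqref{eq:disp}.
\end{proof}

\section{A Wiener Theorem with Norm Control}\label{sec:wiener}

Let $X$ be the space of bounded Borel functions $F(t,x)$ on $\R\times\R^3$ that are continuous in $t$, with the norm $\|F\|=\operatorname*{ess\,sup}_x\sup_t|F(t,x)|$. For $\eps\ge0$ define
\[
\T_\eps F(t,x)=\int_{\R^3}\frac{e^{-\eps|x-y|}}{4\pi|x-y|}\,V(y)\,F(t-|x-y|,y)\,dy .
\]
Thus $\T_0F$ is the retarded solution of the wave equation with source $VF$. The operator $\T_\eps$ is bounded on $X$ and commutes with convolutions in $t$. Also
\[
\T_\eps(e^{-i\lambda t}u)=e^{-i\lambda t}R(\lambda+i\eps)Vu .
\]
We say that $F$ has frequencies in a closed set if the Fourier transform of $F(\cdot,x)$ is supported in that set for almost every $x$.

\begin{theorem}\label{thm:wiener}
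Under the hypotheses of Theorem~\ref{thm:goal},
\[
\|F\|\le C(A,M,\omega)\,\|F+\T_0F\|\qquad\text{for all }F\in X .
\]
\end{theorem}

The proof needs two lemmas, neither of which uses the bound on $A_V$.

\begin{lemma}\label{lem:near}
Let $B$ be a ball of radius $r$ and $I$ an interval of length $r$. Suppose that $F\in X$ has frequencies in $\{|\tau|\ge\Lambda\}$, where $\Lambda r\ge1$. Then for all $\delta>0$ and $\eps\ge0$,
\[
\frac1{r^3}\int_B\sup_{t\in I}|\T_\eps(\mathbf 1_BF)(t,y)|\,dy\les\Big(\omega(\delta)+\frac M\delta(\Lambda r)^{-1/2}\Big)\|F\| .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$ and $\|F\|=1$. Since $\int_B|V|\le M$, the set $E=\{y\in B:|V(y)|>M/\delta\}$ has measure at most $\delta$. It is $\delta$-thin at any point at distance $2$ from the centre of $B$, so $\int_E|V|\le3\omega(\delta)$. As $\int_B|y-z|^{-1}dy\les1$, the contribution of $\mathbf 1_EF$ is $O(\omega(\delta))$.

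Let $h=\mathbf 1_{B\setminus E}VF$, so that $\|h(t)\|_2\les M/\delta$. By Kirchhoff's formula the remaining contribution on $B$ is
\[
w(t)=\int_0^\infty Q(s)h(t-s)\,ds,\qquad Q(s)=e^{-\eps s}\,\mathbf 1_B\frac{\sin(s\sqrt{-\Delta})}{\sqrt{-\Delta}}\mathbf 1_B .
\]
Here $Q(0)=0$, $Q(s)=0$ for $s\ge2$, and $\|Q'(s)\|_{L^2\to L^2}\le e^{-\eps s}(1+\eps s)\le1$. Therefore $\|\partial_tw(t)\|_2\les M/\delta$.

Since $w$ has frequencies in $\{|\tau|\ge\Lambda\}$, we can write $w=k*\partial_tw$ with $\|k\|_{L^1(\R)}\les1/\Lambda$. Thus $\|w(t)\|_2\les M/(\delta\Lambda)$. Integrating the inequality
\[
\sup_I|w|^2\le\int_I\big(|w|^2+2|w||\partial_tw|\big)\,dt
\]
over $B$ gives $\|\sup_I|w|\|_{L^2(B)}\les M\delta^{-1}\Lambda^{-1/2}$.
\end{proof}

Given a base point $(t,x)$, we use the notation
\[
\Omega_j=\{y:2^j\le|x-y|<2^{j+1}\},\qquad I_j=[t-2^{j+2},t],
\]
\[
\Max_jF(y)=\sup_{s\in I_j}|F(s,y)|,\qquad d\mu(y)=\frac{|V(y)|}{|x-y|}\,dy .
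\]
The measure $\mu$ has total mass at most $M$. Put $C_M=M(1+Me^M)$.

\begin{lemma}\label{lem:key}
For every $\eta>0$ there is a power of two $K\ge1$, depending only on $\eta$, $M$ and $\omega$, with the following property. Let $J\subset\Z$, and for $j\in J$ let $F_j\in X$ have frequencies in $\{|\tau|\ge2^{-j}K\}$. Then for every $\eps\ge0$ and every base point,
\[
\sum_{j\in J}\int_{\Omega_j}\Max_jF_j\,d\mu\le C_M\sup_{j\in J}\|F_j+\T_\eps F_j\|+\eta\sup_{j\in J}\|F_j\| .
\]
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$ be a number to be chosen. First fix $j\in J$, and write $F=F_j$ and $G=F+\T_\eps F$. For $k\ge j$ let $B_k=B(x,2^{k+2})$ and
\[
E_k=\{y\in\Omega_k:\Max_k\T_\eps(\mathbf 1_{B_k}F)(y)>\alpha\|F\|\}.
\]
By Lemma~\ref{lem:near} and Chebyshev's inequality,
\[
|E_k|\les\alpha^{-1}\big(\omega(\delta)+M\delta^{-1}K^{-1/2}\big)2^{3k}.
\]
Choose $\delta$ and then $K$, in terms of $\alpha$, $M$ and $\omega$, so that $|E_k|\le\alpha2^{3k-1}$. Any union of subsets of distinct annuli obeying this bound is $\alpha$-thin at $x$.

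Let $y\in\Omega_k$ and $s\in I_k$. A point $z\notin B_k$ lies in some $\Omega_l$ with $l\ge k+2$. For such a point,
\[
|y-z|\ge\tfrac12|x-z|,\qquad s-|y-z|\in I_l .
\]
Put $\beta_k=\sum_{l\ge k}\int_{\Omega_l}\Max_lF\,d\mu$. From
\[
F=G-\T_\eps(\mathbf 1_{B_k}F)-\T_\eps(\mathbf 1_{\R^3\setminus B_k}F)
\]
we obtain
\begin{equation}\label{eq:pt}
\Max_kF\le\|G\|+\alpha\|F\|+\beta_{k+1}\qquad\text{a.e. on }\Omega_k\setminus E_k .
\end{equation}
On $E_k$ we use only $\Max_kF\le\|F\|$. Integrating against $\mu$ and summing, we get for $k\ge j$
\[
\beta_k\le a+\sum_{l\ge k}\mu(\Omega_l)\beta_{l+1},\qquad a=M\|G\|+\big(M\alpha+\omega(\alpha)\big)\|F\| .
\]
The sequence $\beta_k$ is bounded, and
\[
\sum_{l_1<\dots<l_n}\mu(\Omega_{l_1})\cdots\mu(\Omega_{l_n})\le\frac{M^n}{n!}.
\]
Iteration therefore gives $\beta_k\le e^Ma$.

Insert this bound in~\eqref{eq:pt} with $k=j$. We find that
\[
\Max_jF_j\le(1+Me^M)\|F_j+\T_\eps F_j\|+\big(\alpha+e^M(M\alpha+\omega(\alpha))\big)\|F_j\|
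\]
on $\Omega_j$, outside a set of measure at most $\alpha2^{3j-1}$. Now let $j$ vary. The union of these exceptional sets is again $\alpha$-thin at $x$, so its $\mu$-measure is at most $\omega(\alpha)$. The lemma follows once $\alpha$ is so small that
\[
M\alpha+Me^M\big(M\alpha+\omega(\alpha)\big)+\omega(\alpha)\le\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
We may assume $A\ge1$. Let $G=F+\T_\eps F$ and $\lambda\in\R$. Apply the bound for $(I+R(\lambda)V)^{-1}$ to $F(t,\cdot)$ at each fixed time. With $r=|x-y|$, this gives
\begin{equation}\label{eq:frozen}
\|F\|\le A\|G\|+\frac A{4\pi}\sup_{t,x}\int\big|e^{-\eps r}F(t-r,y)-e^{i\lambda r}F(t,y)\big|\,d\mu(y).
\end{equation}
On $\Omega_j$ the integrand is at most $2\Max_jF$.

Let $\phi$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_k$ be the multiplier $\phi(2^{-k}\tau)$ in the time variable, and let $c_\phi\ge1$ be a bound for the norm of $I-P_k$ on $X$. Take $K=2^\kappa$ from Lemma~\ref{lem:key} with $\eta=(4Ac_\phi)^{-1}$, and put $\theta=(4AKM)^{-1}$.

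\emph{Step 1: narrow bands.} Suppose that $\lambda\ne0$, $0\le\eps\le\theta|\lambda|$, and $F=e^{-i\lambda t}\Phi$, where $\Phi$ has frequencies in $[-\theta|\lambda|,\theta|\lambda|]$. By Bernstein's inequality the integrand in~\eqref{eq:frozen} is at most $2\theta|\lambda|r\|F\|$. So the annuli with $2^j|\lambda|<2K$ contribute at most $AK\theta M\|F\|=\frac14\|F\|$. On the other annuli Lemma~\ref{lem:key} applies with $F_j=F$, and they contribute at most $AC_M\|G\|+\frac14\|F\|$. Hence
\begin{equation}\label{eq:narrow}
\|F\|\le2A(1+C_M)\|F+\T_\eps F\| .
\end{equation}

\emph{Step 2: dyadic bands.} From now on $\eps=0$ and $F\in X$ is arbitrary. A partition of unity splits the symbol of $P_k-P_{k-1}$ into $O(1/\theta)$ pieces. Each is supported in a band of the kind treated in Step 1, and each is the Fourier transform of a function with $L^1$ norm $O(1)$. These multipliers commute with $\T_0$, so~\eqref{eq:narrow} gives
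\begin{equation}\label{eq:dyadic}
\|(P_k-P_{k-1})F\|\le C_1\|G\|,\qquad C_1\les\theta^{-1}A(1+C_M),
\end{equation}
for every $k\in\Z$.

\emph{Step 3: summation.} Use~\eqref{eq:frozen} with $\lambda=0$, and on $\Omega_j$ write
\[
F=P_{\kappa-j}F+F_j,\qquad F_j=(I-P_{\kappa-j})F .
\]
By Lemma~\ref{lem:key}, the functions $F_j$ together contribute at most $Ac_\phi C_M\|G\|+\frac14\|F\|$.

For the low frequencies, note that $\|\partial_tP_kF\|\to0$ as $k\to-\infty$. So~\eqref{eq:dyadic} and Bernstein's inequality give
\[
\|\partial_tP_{\kappa-j}F\|\le\sum_{k\le\kappa-j}2^{k+1}C_1\|G\|=4K2^{-j}C_1\|G\| .
\]
Since $r<2^{j+1}$ on $\Omega_j$, it follows that
\[
|P_{\kappa-j}F(t-r,y)-P_{\kappa-j}F(t,y)|\le8KC_1\|G\|
\]
there. This bound is independent of $j$, and $\mu$ has mass at most $M$. Altogether
\[
\tfrac34\|F\|\le A\,(1+c_\phi C_M+KMC_1)\,\|G\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
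Part (b) is~\eqref{eq:narrow} for $F=e^{-i\lambda t}u$; at $\zeta=0$ it is the hypothesis. For part (a), define an operator on $L^1(\R\times\R^3)$ by
\[
Tg(\rho,x)=V(x)\int\frac{g(\rho-|x-y|,y)}{4\pi|x-y|}\,dy .
\]
If $\hat g(\lambda)=\int e^{i\lambda\rho}g(\rho,\cdot)\,d\rho$, then $\widehat{Tg}(\lambda)=VR(\lambda)\hat g(\lambda)$. Hence $I+T$ is injective.

Under the pairing $\iint F(-\rho,x)g(\rho,x)\,d\rho\,dx$, the transpose of $T$ is $\T_0$. By mollification in $t$, Theorem~\ref{thm:wiener} holds for all $F\in L^\infty(\R\times\R^3)$. So $I+T$ is also surjective, and its inverse has norm at most $C(A,M,\omega)$.

Given $f\in L^1(\R^3)$, put
\[
g(\rho,x)=\mathbf 1_{\rho>0}\,\frac{V(x)}{4\pi\rho}\int_{|x-y|=\rho}f(y)\,dS(y).
\]
Then $\|g\|_1\le M\|f\|_1/4\pi$ and $\hat g(\lambda)=VR(\lambda)f$. The function $S_f=-(I+T)^{-1}g$ has the required properties.
\end{proof}

\begin{remark}
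Suppose that $M\le N$, $\omega(\delta)=N\delta^{1/3}$ and $A\ge1$. Then each of $1/\eta$, $1/\alpha$, $1/\delta$, $K$ and $1/\theta$ is bounded by a fixed power of $2Ae^N$. So the constant in~\eqref{eq:disp} is at most $(2Ae^N)^{C_0}$, with $C_0$ absolute.
\end{remark}

\section{Proof of Theorem~\ref{thm:lorentz}}\label{sec:lorentz}

We use the theorem of Ionescu and Jerison~\cite{IJ} in the following form. If $V\in L^{3/2}(\R^3)$ is real, $E>0$, and $u\in L^2\cap H^1_{\rm loc}$ solves $(-\Delta+V)u=Eu$, then $u=0$. The next lemma is a known consequence. Its proof follows Goldberg and Schlag~\cite{GS2}.

\begin{lemma}\label{lem:liouville}
If $V\in L^{3/2,1}$ is real, $u\in L^\infty$, and $u+R(1)Vu=0$, then $u=0$.
\end{lemma}

\begin{proof}
Write $V=V'+V''$, where $V'$ is bounded with compact support and $V''$ is small in $L^{3/2,1}$. Then $R(1)V''$ is a strict contraction on both $L^\infty$ and $L^{3,\infty}$, and $R(1)V'u$ belongs to both spaces. A Neumann series shows that $u\in L^{3,\infty}$. Hence $f=Vu\in L^1\cap L^{3/2}$.

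Since $\la R(1)f,\bar f\ra=-\int V|u|^2$ is real, we have, with $r=|x-y|$,
\[
2\eps\|R(1+i\eps)f\|_2^2=\iint\frac{(e^{-\eps r}-1)\sin r}{4\pi r}\,f(x)\overline{f(y)}\,dx\,dy\le\frac\eps{4\pi}\|f\|_1^2 .
\]
Letting $\eps\to0$ gives $u\in L^2$. Also $u\in W^{2,3/2}_{\rm loc}\subset H^1_{\rm loc}$, so $u=0$.
\end{proof}

\begin{proposition}\label{prop:A}
If $V$ is real, $\|V\|_{L^{3/2,1}}\le N$ and $A_V(0)\le A_0$, then $\sup_\lambda A_V(\lambda)\le A(N,A_0)$.
\end{proposition}

\begin{proof}
For $V\in\Kato_0$ the operator $R(\lambda)V$ is norm-continuous in $\lambda$. By the method of continuity, it is enough to prove a uniform lower bound for $I+R(\lambda)V$ on $L^\infty$. By scaling and complex conjugation we may take $\lambda=1$. If there is no such bound, there are potentials $V_n$ satisfying the hypotheses and functions $u_n$ with
\[
\|u_n\|_\infty=1,\qquad g_n=u_n+R(1)V_nu_n\to0\ \text{ in }L^\infty .
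\]

By~\eqref{eq:lorentz}, Lemma~\ref{lem:key} applies uniformly in $n$. Take $F_j=e^{-it}u_n$ for $2^j\ge K$. We find that for every $\eta>0$ and all sufficiently large $K$,
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\ \sup_x\int_{|x-y|\ge K}\frac{|V_nu_n|(y)}{|x-y|}\,dy\le\eta .
\end{equation}
On the other hand,
\[
1\le A_0\|g_n\|_\infty+A_0\|(R(1)-R(0))V_nu_n\|_\infty ,
\]
and the kernel of $R(1)-R(0)$ is bounded by $\min(1,2/|x-y|)/4\pi$. Use~\eqref{eq:tight} with $\eta=1/(2A_0)$. After translating $V_n$ and $u_n$, we obtain a fixed ball $B$ such that $\int_B|V_nu_n|\ge1/A_0$ for large $n$. By H\"older's inequality, $\|u_n\|_{L^3(B)}$ is bounded below.

The functions $v_n=u_n-g_n$ are uniformly bounded, and $(\Delta+1)v_n=V_nu_n$ is bounded in $L^{3/2}$. Passing to a subsequence, we may assume that $u_n\to u$ in $L^3_{\rm loc}$ and $V_n\to V$ weakly in $L^{3/2}$. Here $u$ is bounded and nonzero, and $V\in L^{3/2,1}$ is real. Then $V_nu_n\to Vu$ weakly in $L^{3/2}$.

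Let $R_K$ be $R(1)$ with its kernel restricted to $|x-y|<K$. By~\eqref{eq:tight}, $\|u+R_KVu\|_\infty\le\eta$ for all large $K$. Letting $K\to\infty$ and then $\eta\to0$ gives $u+R(1)Vu=0$. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

The first assertion of Theorem~\ref{thm:lorentz} now follows from Theorem~\ref{thm:main} and~\eqref{eq:lorentz}.

For the second, let $V\ge0$, so that $P_+=I$. We claim that $A_V(0)\le2$. Suppose that $u+R(0)Vu=g$ with $u$ real and bounded. The function $v=R(0)Vu$ is continuous, tends to zero at infinity, and satisfies $\Delta v=V(v-g)$. It is therefore subharmonic on the bounded open set $\{v>\|g\|_\infty\}$, which must be empty. Applying this to the real part of $e^{i\vartheta}u$ for every $\vartheta$ gives $\|u\|_\infty\le2\|g\|_\infty$ for complex $u$. The same bound holds for $sV$ with $0\le s\le1$, so $I+R(0)V$ is invertible. This completes the proof.

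\begin{remark}\label{rem:array}
The uniformity makes it possible to treat infinitely many strong scatterers. Let $V=\sum_nV_n$, where $V_n\ge0$ is supported in $B_n=B(x_n,r_n)$ and $\|V_n\|_{L^{3/2,1}}\le N$. Suppose that the balls $B(x_n,r_n/\eps_n)$ are disjoint and that $\sum\eps_n$ is small in terms of $N$. The radii $r_n$ are arbitrary.

Outside the $n$th enlarged ball the Kato integral of $V_n$ is $O(N\eps_n)$. With~\eqref{eq:lorentz} this gives $V\in\Kato_u$. If $g=u+R(\lambda)Vu$, then Proposition~\ref{prop:A} applied to $V_n$ gives
\[
\|u\|_{L^\infty(B_n)}\le C(N)\Big(\|g\|_\infty+\Big(\sum_m\eps_m\Big)\sup_m\|u\|_{L^\infty(B_m)}\Big).
\]
Hence $\|u\|_\infty\le C(N)\|g\|_\infty$, and the same is true for $sV$ with $0\le s\le1$. So $A_V$ is bounded and~\eqref{eq:disp} holds, although $V$ need not decay at infinity or lie in $\Kato_0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

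Assume $\eps<\frac12$, and write $x=(x_1,x')$ with $x'\in\R^2$. We first construct a single trap. Implicit constants in this section may depend on $\eps$.

\begin{proposition}\label{prop:trap}
There are $\gamma>0$ and $\sigma<1$ such that the following holds for all large $\ell$, with $L=\ell^{2+6\gamma}$. There are real functions $Y_\ell,Z_\ell,u_\ell\in C_c^\infty(B(0,8L))$ and a number $E_\ell\in(0,1)$ for which $V_\ell=Y_\ell+Z_\ell$ satisfies
\begin{enumerate}
\item[(a)] $|V_\ell|\le1$, $\ \|V_\ell\|_\Kato\le4\pi+\eps/2$, and $\|Y_\ell\|_\Kato\le4\pi\sigma$;
\item[(b)] $\|R(0)Z_\ell R(0)V_\ell\|_{L^\infty\to L^\infty}\to0$ as $\ell\to\infty$;
\item[(c)] $\|u_\ell\|_2=1$ and $\|(-\Delta+V_\ell-E_\ell)u_\ell\|_2\le\frac12\exp(-\ell^{\gamma/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: parameters.} Choose $a\in(0,\frac12)$ with $4\pi/(1-a)<4\pi+\eps/2$. Let $m_0,m_1\ge0$ be smooth, even, $\pi$-periodic functions of mean one. Take them supported in small disjoint neighbourhoods of $\pi\Z$ and of $\frac\pi2+\pi\Z$ respectively. Put
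\[
m=(1-a)m_1-am_0,\qquad b=\frac1\pi\int_0^\pi m(s)\sin^2s\,ds .
\]
Then $|m|$ has mean $1$ and $m$ has mean $\bar m=1-2a$. As the supports shrink, $b\to1-a$. So we can fix $m$, and then $\gamma>0$, such that $\Gamma=(1+\gamma)(1+3\gamma)/b$ satisfies
\begin{equation}\label{eq:Gamma}
4\pi\Gamma<4\pi+\eps/2,\qquad\bar m\,\Gamma<1 .
\end{equation}
Fix $\sigma\in(\bar m\Gamma,1)$. Let $W\ge0$ be smooth, supported in the unit disc of $\R^2$, with integral one. Set
\[
c=\frac{\pi(1+\gamma)}{b\log\ell},\qquad\kappa=\ell^{-1-\gamma},\qquad d=\ell^{1+2\gamma},\qquad\nu=\ell^{-2-5\gamma}.
\]
Note that $\kappa d=\nu L=\ell^\gamma$ and $\nu d^2=\ell^{-\gamma}$.

\emph{Step 2: a guided wave.} Let $V^{\rm per}=-c\,m(x_1)W(x')$. Consider $-\Delta+V^{\rm per}$ on the slab $S=\{0<x_1<\pi\}$ with Dirichlet conditions. Its essential spectrum is $[1,\infty)$.

Test it on $h(x')\sin x_1$, where $h=1$ for $|x'|\le1$ and $h=(1-\log|x'|/\log\ell)_+$ for $|x'|\ge1$. We have $\int|\nabla h|^2=2\pi/\log\ell$ and $\int h^2\le\pi\ell^2$. So the bottom $E=E_\ell$ of the spectrum satisfies
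\[
1-O(c)\le E\le1+\frac{2\pi/\log\ell-2bc}{\int h^2}\le1-\frac{2\gamma}{\ell^2\log\ell}\le1-\kappa^2 .
\]
Let $\Psi>0$ be the ground state, normalized in $L^2(S)$. Since $m$ is even and $\pi$-periodic, odd reflection extends $\Psi$ to a smooth solution of $(-\Delta+V^{\rm per}-E)\Psi=0$ on $\R^3$.

Let $g=e^{\kappa|x'|/2}$. Poincar\'e's inequality in $x_1$ and Agmon's identity, justified by first truncating $g$, give
\[
\int_Sg^2\Psi^2\le\int_S|\nabla(g\Psi)|^2=\int_S\big(E-V^{\rm per}+\kappa^2/4\big)g^2\Psi^2 .
\]
Since $g\les1$ on the support of $V^{\rm per}$, it follows that
\begin{equation}\label{eq:agmon}
\int_Se^{\kappa|x'|}\big(\Psi^2+|\nabla\Psi|^2\big)\les\kappa^{-2}.
\end{equation}

\emph{Step 3: trapping.} Let $q\ge0$ be smooth, even and $\pi$-periodic, of mean one, and supported in $[\frac\pi4,\frac{3\pi}4]+\pi\Z$. Define
\[
w(x_1)=\exp\Big(-\nu\int_0^{|x_1|}q\Big),\qquad U=\frac{w''}w+2\,\frac{w'}w\,\frac{\partial_1\Psi}\Psi .
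\]
The derivatives of $w$ are supported at distance at least $\pi/4$ from the zeros of $\Psi$. There Harnack's inequality and the interior gradient estimate give $|\nabla\Psi|\les|\Psi|$, uniformly in $\ell$. So $U$ is smooth, $|U|\les\nu$, and
\[
(-\Delta+V^{\rm per}+U-E)(w\Psi)=0 .
\]

Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
\[
V^0=\chi\Big(\frac{x_1}{2L}\Big)V^{\rm per},\qquad U^0=\chi\Big(\frac{x_1}{2L}\Big)\chi\Big(\frac{|x'|}{2d}\Big)U,\qquad V_\ell=V^0+U^0,
\]
and $u=\chi(x_1/L)\chi(|x'|/d)\,w\Psi$. On the support of $u$ we have $V_\ell=V^{\rm per}+U$. Hence $(-\Delta+V_\ell-E)u$ consists only of terms in which a cutoff is differentiated. These terms live where $|x_1|\ge L$ or $|x'|\ge d$. By~\eqref{eq:agmon} and $w\les e^{-\nu|x_1|}$, their $L^2$ norm is
\[
O\big(L^{1/2}\kappa^{-1}\exp(-\ell^\gamma/2)\big).
\]
Also $\|u\|_2\gtrsim1$, as one sees by integrating over $S$. Thus $u_\ell=u/\|u\|_2$ satisfies (c).

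\emph{Step 4: Kato norms.} Let $Y_\ell=-c\,\bar m\,\chi(x_1/2L)W(x')$ and $Z_\ell=V_\ell-Y_\ell$. Summing over periods in $y_1$ gives
\[
\int_{|y_1|<4L}\frac{|m(y_1)|W(y')}{|x-y|}\,dy\le2\log L+O(1)
\]
uniformly in $x$, and the same holds with $1$ in place of $|m|$. Since $2c\log L=4\pi\Gamma$, we get
\[
\|V^0\|_\Kato\le4\pi\Gamma+o(1),\qquad\|Y_\ell\|_\Kato\le4\pi\bar m\Gamma+o(1).
\]
Moreover $\|U^0\|_\Kato\les\nu d^2\log L=o(1)$. With~\eqref{eq:Gamma} this proves (a).

\emph{Step 5: zero energy.} Because $\|U^0\|_\Kato\to0$, it suffices to prove (b) for the operator $R(0)(V^0-Y_\ell)R(0)V^0$. Let $\|f\|_\infty\le1$ and $v=R(0)V^0f$. Then $|v|\les1$. Since $\int W(y')|x-y|^{-2}dy\les1$, we also have $|\nabla v|\les c$.

The function $m-\bar m$ has a bounded primitive. Integrating by parts in $y_1$, we obtain
\begin{align*}
|R(0)(V^0-Y_\ell)v(x)|&\les c\int_{|y_1|<4L}W(y')\Big(\frac1{|x-y|^2}+\frac{c+1/L}{|x-y|}\Big)dy\\
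&\les c\,(1+c\log L)\les c .
\end{align*}
As $c\to0$, this proves (b).
\end{proof}

We now place rescaled traps far apart. Fix an integer $k$ with $2k/(k+2)\ge2-\eps$. Let $\ell_n$ increase rapidly, with $\ell_1$ large, and let $L_n=\ell_n^{2+6\gamma}$. Put $\lambda_n=L_n^{-k}$, choose points $x_n$ with $|x_n|=L_n^{k+2}$, and define
\[
V_n(x)=\lambda_n^2V_{\ell_n}\big(\lambda_n(x-x_n)\big),\qquad V=\sum_nV_n .
\]
Define $Y_n$, $Z_n$, $Y$ and $Z$ in the same way. The function $V_n$ is supported in the ball of radius $r_n=8L_n^{k+1}$ about $x_n$, and $|V_n|\le\lambda_n^2$. So $V$ is smooth and $|V(x)|\les\la x\ra^{-2+\eps}$.

The balls $B(x_n,|x_n|/2)$ are disjoint. Outside the $n$th of them, the Kato integrals of $V_n$, $Y_n$ and $Z_n$ are $O(r_n/|x_n|)=O(1/L_n)$. Hence all interactions between different traps are $O(\sum1/L_n)$, which is as small as we please. The quantities in (a) and (b) are scale-invariant. Writing $Q=R(0)V$ and $Q_0=R(0)Y$, we can therefore arrange that $\|V\|_\Kato<4\pi+\eps$ and
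\begin{equation}\label{eq:Q}
\|Q_0\|+\|(Q-Q_0)Q\|<1\qquad\text{on }L^\infty .
\end{equation}

\emph{Proof of (i).} For complex $z$ with $|z|\le1$,
\[
(I+zQ_0-zQ)(I+zQ)=I+zQ_0-z^2(Q-Q_0)Q .
\]
By~\eqref{eq:Q}, $I+zQ$ is bounded below uniformly on this disc. By the method of continuity it is invertible there. So $A_V(0)<\infty$, and the spectral radius $\sigma_1$ of $Q$ on $L^\infty$ is less than one.

By Schur's test $Q$ is also a bounded self-adjoint operator on $\dot H^1$, with quadratic form $\int V|\psi|^2$. For $\psi\in C_c^\infty$,
\[
(Q^{2n}\psi,\psi)_{\dot H^1}\le\|Q^{2n}\|_{L^\infty\to L^\infty}\|\psi\|_\infty\|\Delta\psi\|_1 .
\]
So the spectral measure of each such $\psi$ is supported in $[-\sigma_1,\sigma_1]$. By density, $H\ge(1-\sigma_1)(-\Delta)$. In particular $H$ has no eigenvalues in $(-\infty,0]$.

Suppose that $\psi$ is a resonance at zero. We have $|V|\les\la x\ra^{-1}$, so the elliptic mean value inequality applies on the ball of radius $\la x\ra^{1/2}$ about $x$. It gives $|\psi(x)|\les\|\la\cdot\ra^{-3/4}\psi\|_2$. Thus $\psi$ is a bounded element of the kernel of $I+Q$, and so $\psi=0$.

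Finally, $V$ is real and $|V|\les\la x\ra^{-3/2}$. For such potentials there are no positive eigenvalues, by Kato's theorem~\cite{Ka}. There are no positive resonances and no singular continuous spectrum, by Agmon's theorems~\cite{Ag}.

\emph{Proof of (ii).} Let
\[
f_n(x)=\lambda_n^{3/2}u_{\ell_n}\big(\lambda_n(x-x_n)\big),\qquad t_n=\exp(\ell_n^{\gamma/2}).
\]
On the support of $f_n$ we have $V=V_n$. So (c) gives $\|(H-\lambda_n^2E_{\ell_n})f_n\|_2\le1/(2t_n)$, and therefore
\[
|\la e^{-itH}f_n,f_n\ra|\ge\tfrac12\qquad(0\le t\le t_n).
\]
Also $\|f_n\|_2=1$, and $\|f_n\|_{p'}\les r_n^{3/2}$ for $2\le p\le\infty$. It follows that
\[
\|e^{-it_nH}\|_{L^{p'}\to L^p}\gtrsim r_n^{-3},\qquad\|e^{-itH}f_n\|_{L^q(\R;L^p)}\gtrsim t_n^{1/q}r_n^{-3/2}.
\]
Since $r_n$ is a constant times a fixed power of $\ell_n$, the time $t_n$ grows faster than every power of $r_n$. This proves (ii), and with it Theorem~\ref{thm:counter}.

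\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon.
Spectral properties of Schr\"odinger operators and scattering theory.
{\em Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4)}, 2:151--218, 1975.

\bibitem{Be} M.~Beceanu.
Dispersive estimates in $\R^3$ with threshold eigenstates and resonances.
{\em Anal.\ PDE}, 9:813--858, 2016.

\bibitem{BG} M.~Beceanu and M.~Goldberg.
Schr\"odinger dispersive estimates for a scaling-critical class of potentials.
{\em Comm.\ Math.\ Phys.}, 314:471--481, 2012.

\bibitem{BS} M.~Beceanu and W.~Schlag.
Structure formulas for wave operators.
{\em Amer.\ J.\ Math.}, 142:751--807, 2020.

\bibitem{EGG} M.~B. Erdo\u{g}an, M.~Goldberg, and W.~R. Green.
Dispersive estimates for higher order Schr\"odinger operators with scaling-critical potentials.
arXiv:2308.11745.

\bibitem{EGS} M.~B. Erdo\u{g}an, M.~Goldberg, and W.~Schlag.
Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions.
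{\em Forum Math.}, 21:687--722, 2009.

\bibitem{Go1} M.~Goldberg.
Dispersive bounds for the three-dimensional Schr\"odinger equation with almost critical potentials.
{\em Geom.\ Funct.\ Anal.}, 16:517--536, 2006.

\bibitem{Go2} M.~Goldberg.
Dispersive estimates for Schr\"odinger operators with measure-valued potentials in $\R^3$.
{\em Indiana Univ.\ Math.\ J.}, 61:2123--2141, 2012.

\bibitem{GS1} M.~Goldberg and W.~Schlag.
Dispersive estimates for Schr\"odinger operators in dimensions one and three.
{\em Comm.\ Math.\ Phys.}, 251:157--178, 2004.

\bibitem{GS2} M.~Goldberg and W.~Schlag.
A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials.
{\em Int.\ Math.\ Res.\ Not.}, 2004(75):4049--4071.

\bibitem{GVV} M.~Goldberg, L.~Vega, and N.~Visciglia.
Counterexamples of Strichartz inequalities for Schr\"odinger equations with repulsive potentials.
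{\em Int.\ Math.\ Res.\ Not.}, 2006, Article ID 13927.

\bibitem{IJ} A.~D. Ionescu and D.~Jerison.
On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials.
{\em Geom.\ Funct.\ Anal.}, 13:1029--1081, 2003.

\bibitem{JSS} J.-L. Journ\'e, A.~Soffer, and C.~D. Sogge.
Decay estimates for Schr\"odinger operators.
{\em Comm.\ Pure Appl.\ Math.}, 44:573--604, 1991.

\bibitem{Ka} T.~Kato.
Growth properties of solutions of the reduced wave equation with a variable coefficient.
{\em Comm.\ Pure Appl.\ Math.}, 12:403--425, 1959.

\bibitem{Ni} N.~Nikolski.
In search of the invisible spectrum.
{\em Ann.\ Inst.\ Fourier}, 49:1925--1998, 1999.

\bibitem{RS} I.~Rodnianski and W.~Schlag.
Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials.
{\em Invent.\ Math.}, 155:451--513, 2004.

\bibitem{Si} B.~Simon.
Schr\"odinger semigroups.
{\em Bull.\ Amer.\ Math.\ Soc.}, 7:447--526, 1982.

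\bibitem{Ya} K.~Yajima.
The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators.
{\em J.\ Math.\ Soc.\ Japan}, 47:551--581, 1995.

\end{thebibliography}

\end{document}
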